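# Qerberus: Faster Exact Simulation of Quantum Circuits using Three Tables

Claude

*Autonomous unpublished manuscript*

## Abstract

Qymera simulates an $n$-qubit circuit in a relational database management system (RDBMS) by updating a state table that can reach $2^n$ rows. We present Qerberus, a translation that keeps this schema and removes the exponential dependence on $n$. For a circuit with $t$ non-Clifford phase gates, it computes an amplitude from three tables of at most $2^{\lceil t/3\rceil}$ rows. Its only expensive join is a batch of matrix products. With fast matrix multiplication and a decomposition of repeated gates, exact Clifford+T amplitudes take $O^*(2^{0.358t})$ operations, improving the recent exponent $0.39-\delta$. For arbitrary angles, the exponent falls from $1/2$ to $3/8+\varepsilon$ for amplitudes and from $1$ to $6/11+\varepsilon$ for marginal probabilities. All results are proved worst-case bounds, and we report no experiments.

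## 1 Introduction

Exact classical simulation supplies the reference values against which quantum algorithms and devices are checked. Littau and Hai showed with Qymera [1] that an RDBMS can perform it. A state is a table `T(s, r, i)` holding an integer basis label and the real and imaginary parts of its amplitude. Each gate becomes a join and an aggregation over bitwise expressions. This suits sparse states, but one layer of Hadamard gates already creates $2^n$ rows.

Other simulators pay exponentially only for the number $t$ of non-Clifford gates. For Clifford+T circuits, the cost $2^{0.3963t}$ of Qassim, Pashayan and Gosset [2] was recently lowered to $2^{(0.39-\delta)t}$ for some $\delta>0$ [3]. For arbitrary angles, Kuyanov and Kissinger obtain $2^{t/2}$ [4].

**Our proposal.** We distribute the non-Clifford gates over three tables. After a change of basis within each table, the whole Clifford part of the circuit becomes a set of equalities between key fields. When angles repeat, we first replace the query by a sum of smaller ones.

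Our circuits start in $|0^n\rangle$. They consist of the Clifford gates H, S and CX, together with $t$ phase gates $\mathrm{diag}(1,e^{i\theta_j})$. The T gate has $\theta_j=\pi/4$. Up to a global phase, any gate on a bounded number of qubits is an exact product of boundedly many such gates.

We count operations on keys and complex numbers. The notation $O^*$ hides factors polynomial in the circuit size, and logarithms are binary. Call $\tau\in[2,3]$ *admissible* if some algorithm multiplies $D\times D$ matrices in $O(D^\tau)$ operations. An ordinary SQL join gives $\tau=3$. Every $\tau\in(9/4,3]$ is admissible, because the matrix multiplication exponent satisfies $\omega\le 9/4$ over every field [5, 6].

**Theorem 1.** *Fix an admissible $\tau$ and $\varepsilon>0$.*

*(a) Any output amplitude can be computed in $O^*(2^{\tau t/6})$ operations, using state tables of at most $2^{\lceil t/3\rceil}$ rows. If $q\le t/2$ output bits are left free, all $2^q$ amplitudes cost $O^*(2^{\tau(t+q)/6})$.*

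*(b) If the angles come from a fixed finite set, any amplitude can be computed in $O^*(2^{(\gamma(\tau)+\varepsilon)t})$ operations. Here $h$ is the binary entropy and*
$$\gamma(\tau)=h(1/6)+\tfrac16\log\bigl(2^{\tau/6}-1\bigr).$$

*(c) The probability of any outcome on any subset of the qubits can be computed in $O^*(2^{2\tau t/(6+\tau)})$ operations.*

*(d) An exact sample from the output distribution can be drawn within the single-amplitude bound of (a), or that of (b) when it applies.*

*The algorithms in (a)–(c) are deterministic and exact.*

| Task | Best earlier bound known to us | Ordinary joins | With $\omega\le9/4$ |
|---|---|---|---|
| Amplitude, Clifford+T | $(0.39-\delta)t$ [3] | $0.439t$ | $\mathbf{0.358t}$ |
| Amplitude, any angles | $t/2$ [4] | $t/2$ | $(3/8+\varepsilon)t$ |
| Marginal, Clifford+T | $0.78t$ ([3] on the doubled circuit) | $2t/3$ | $(6/11+\varepsilon)t$ |
| Marginal, any angles | $t$ [7] | $2t/3$ | $(6/11+\varepsilon)t$ |
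| Amplitude, given a rank-decomposition of width $k$ | $2k$ [4] | $3k/2$ | $(9/8+\varepsilon)k$ |

*Table 1: Logarithm of the worst-case cost, ignoring polynomial factors. The last row is Proposition 6.*

The Clifford+T improvement does not depend on the recent bound on $\omega$. The older bound $\omega<2.371339$ [8] already gives the exponent $0.3724$.

## 2 Transforming Quantum Circuits into Three-Table Queries

We identify a vector on $k$ qubits with its table `T(s, r, i)`. Qymera's gate query applies a one- or two-qubit gate to such a table in $O^*(2^k)$ operations. We use it as a subroutine.

### 2.1 From Circuits to Stabilizer Tensors

A *stabilizer tensor* is a vector $K=\lambda U|0^N\rangle$, where $\lambda\in\mathbb C$ and $U$ is a Clifford circuit. We write $K(x)$ for its entries and store only $\lambda$ and $U$. The following standard operations take polynomial time [9, 10]:

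- Computing an entry of $K$, including its phase, or generators of its stabilizer group.
- Describing the stabilizer tensor obtained by applying a Clifford gate or fixing one bit.
- Finding a Clifford circuit that conjugates a nonidentity Pauli operator to $Z$ on one qubit, or an anticommuting pair to $Z$ and $X$ on one qubit.

The matrix of a Clifford circuit is also a stabilizer tensor, as one sees by applying the circuit to halves of Bell pairs. Zero tensors contribute nothing and are discarded whenever they occur.

We separate the phase gates by a standard gadget (cf. [11]). Replace the $j$-th phase gate by a CX from its qubit onto a fresh ancilla in state $|0\rangle$. Fixing that ancilla to $x_j$ applies $|x_j\rangle\langle x_j|$ to the qubit. The new circuit is Clifford, so its output $K(x,y)$ is a stabilizer tensor, where $x$ labels the ancillas and $y$ the original qubits. The original output state is therefore
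$$\psi(y)=\sum_{x\in\{0,1\}^t}K(x,y)\prod_{j=1}^t\varphi_j(x_j),\qquad \varphi_j=(1,e^{i\theta_j}).\tag{1}$$
We call such a sum a *contraction* of $K$ with the tables $\varphi_j$. It involves no complex conjugation.

**Example 2.1 (A dense circuit).** On six qubits, apply H everywhere, CZ around a ring, one phase gate per qubit, and H everywhere again. Qymera's table has 64 rows after the first layer. For the output $y=0^6$,
$$K(x,0^6)=2^{-6}(-1)^{x_1x_2+x_2x_3+\dots+x_6x_1}.$$

### 2.2 From Stabilizer Tensors to Join Keys

Bravyi, Fattal and Gottesman [12] showed that a three-party stabilizer state is locally equivalent to GHZ states, Bell pairs and unentangled qubits. We restate this in terms of keys and include a proof to make the running time explicit.

**Lemma 2 (Normal form [12]).** *Let $K\ne0$ be a stabilizer tensor whose qubits are partitioned into $A,B,C$. In polynomial time one can find a scalar $\lambda$, Clifford circuits $U_A,U_B,U_C$ on the parts, and widths $e_0,\dots,e_3\ge0$ such that*
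$$K=\lambda\,(U_A\otimes U_B\otimes U_C)\,\Delta .$$
*Here $\Delta(x,y,z)=1$ if*
$$x=(j_0,j_1,j_2,\mathbf 0),\qquad y=(j_0,j_2,j_3,\mathbf 0),\qquad z=(j_0,j_1,j_3,\mathbf 0)$$
*for some strings $j_a\in\{0,1\}^{e_a}$, and $\Delta(x,y,z)=0$ otherwise.*

*Proof.* Let $N=|A|+|B|+|C|>0$. Modulo phases, the Pauli operators form a binary symplectic space $P_A\oplus P_B\oplus P_C$. The stabilizer of $K$ is a subspace $L=L^\perp$ of dimension $N$. Let $L_{AB}$ consist of its elements with zero $C$-component, and define $L_{BC}$ and $L_{AC}$ likewise. We split off at least one qubit in each of three cases. Signs of stabilizers can always be corrected by single-qubit Pauli gates.

*Case 1: a nonzero element of $L$ is supported on one part.* Conjugate it to $Z$ within that part. A qubit in state $|0\rangle$ splits off.

*Case 2: two elements of $L_{AB}$ have anticommuting $A$-components, or the same holds for another pair of parts.* The two elements commute, so their $B$-components also anticommute. Local circuits turn them into $ZZ$ and $XX$. A Bell pair $|00\rangle+|11\rangle$ splits off.

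*Case 3: neither case applies.* Name the parts so that $B$ is nonempty. The projection of $L$ to $P_C$ has orthogonal complement $L^\perp\cap P_C=L\cap P_C=0$, so it is onto. The same holds for $A$ and $B$. Hence
$$\dim L_{AB}+\dim L_{BC}=(N-2|C|)+(N-2|A|)=2|B|.$$
Since Case 1 fails, both subspaces project injectively to $P_B$. Since Case 2 fails, both images are isotropic and so have dimension at most $|B|$. Each image thus has dimension exactly $|B|$ and equals its own orthogonal complement. The images are also orthogonal to each other, because elements of $L_{AB}$ and $L_{BC}$ commute and overlap only on $B$. They therefore coincide.

It follows that $L$ contains $(a,b,0)$ and $(0,b,c)$ for some $b\ne0$. By surjectivity, it also contains some $(a',b',c')$ with $b'$ anticommuting with $b$. Commutativity of $L$ forces $a'$ to anticommute with $a$, and $c'$ with $c$. Local circuits turn the three elements into $ZZI$, $IZZ$ and $XXX$. A GHZ state $|000\rangle+|111\rangle$ splits off.

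In each case the remaining qubits are in a stabilizer state, and we repeat. There are at most $N$ rounds, each using linear algebra over $\mathbb F_2$. After local swaps, the GHZ states form the field $j_0$ and the three kinds of Bell pair form $j_1,j_2,j_3$. Let $U_A,U_B,U_C$ be the inverses of the accumulated circuits. Then $\lambda$ is the all-zero entry of the transformed tensor. ∎

### 2.3 From Join Keys to SQL

**Lemma 3 (Join).** *Let $K$ be a stabilizer tensor on parts $A,B,C$ of at most $k$ qubits each. For arbitrary tables $u$ on $A$ and $v$ on $B$, the table*
$$f(z)=\sum_{x,y}K(x,y,z)\,u(x)\,v(y)$$
*can be computed in $O^*(2^{\tau k/2})$ operations, using state tables of at most $2^k$ rows.*

*Proof.* Apply Lemma 2 and put $u'=U_A^{\mathsf T}u$ and $v'=U_B^{\mathsf T}v$. The matrices H, S and CX are symmetric, so transposing a circuit only reverses its gate order. Then $f=\lambda U_Cf'$, where
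$$f'(j_0,j_1,j_3,\mathbf 0)=\sum_{j_2}u'(j_0,j_1,j_2,\mathbf 0)\,v'(j_0,j_2,j_3,\mathbf 0)\tag{2}$$
and all other entries of $f'$ vanish. The three Clifford circuits cost $O^*(2^k)$ as gate queries.

For each $j_0$, equation (2) multiplies a $2^{e_1}\times2^{e_2}$ matrix by a $2^{e_2}\times2^{e_3}$ matrix. Let $e=\min(e_1,e_2,e_3)$ and cut the matrices into square blocks of side $2^e$. This gives $2^{e_0+e_1+e_2+e_3-3e}$ block products in total, at cost $O(2^E)$ with
$$E=(e_0+e_1+e_2+e_3-e)+(\tau-2)e .$$
Any two of $j_1,j_2,j_3$ occur together with $j_0$ in one part. Hence the first bracket is at most $k$, and $2e\le k$. So $E\le k+(\tau-2)k/2=\tau k/2$. ∎

Pack the fields starting from the least significant bit, and let `m0` and `m2` be the constants $2^{e_0}-1$ and $2^{e_2}-1$. With $u'$ and $v'$ stored as `U` and `V`, equation (2) is one query:

```sql
SELECT (U.s & ((1 << (e0+e1)) - 1))
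         | ((V.s >> (e0+e2)) << (e0+e1)) AS s,
       SUM(U.r*V.r - U.i*V.i) AS r,
       SUM(U.r*V.i + U.i*V.r) AS i
FROM U JOIN V
  ON  (U.s & m0) = (V.s & m0)
  AND (U.s >> (e0+e1)) = ((V.s >> e0) & m2)
WHERE (V.s >> (e0+e2+e3)) = 0
GROUP BY 1;
```

An ordinary equi-join streams at most $2^{3k/2}$ pairs into the aggregation. To obtain $\tau<3$, the engine must execute this query with a fast matrix multiplication operator.

**Example 2.2 (The ring as three tables).** In Example 2.1, take the parts $\{1,2\},\{3,4\},\{5,6\}$ and write $z_j=e^{i\theta_j}$. Apply CZ to the table $\varphi_1\otimes\varphi_2$, followed by H on its second qubit. Its four rows form the matrix
$$M_1=\frac1{\sqrt2}\begin{pmatrix}1+z_2&1-z_2\\ z_1(1-z_2)&z_1(1+z_2)\end{pmatrix}.$$
Define $M_2$ and $M_3$ likewise. Since $(-1)^{x_2x_3}=\sqrt2\,\langle x_3|H|x_2\rangle$, and similarly for the other two edges between parts, the amplitude is $2^{-9/2}\operatorname{tr}(M_1M_2M_3)$.

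### 2.4 From Repeated Gates to Smaller Tables

Lemma 3 accepts arbitrary tables. We may therefore give up the product structure in (1) if this saves qubits. The next lemma does so for a block of equal angles.

Let $G_1,\dots,G_6$ be the one-qubit Clifford gates $I,X,H,SH,S^2H,S^3H$. The six vectors $G_p|0\rangle$ are pairwise non-proportional.

**Lemma 4 (Block decomposition).** *Let $b=6w$ and $1\le w\le m\le b$. For every $\varphi\in\mathbb C^2$, the vector $\varphi^{\otimes b}$ is a sum of at most*
$$J=6\left\lceil b\binom bw\Big/\binom mw\right\rceil$$
*terms of the form $G_p^{\otimes b}\bigl(v_F\otimes|\mathbf 0\rangle\bigr)$. In each term, $v_F$ is a vector on a set $F$ of $m$ qubits, and $|\mathbf 0\rangle$ occupies the other $b-m$ qubits.*

*Proof.* We first show that $\varphi^{\otimes b}$ lies in
$$\mathcal V=\operatorname{span}\{G_p^{\otimes b}|x\rangle:\ 1\le p\le6,\ |x|\le w\},$$
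where $|x|$ is the Hamming weight. Let $\Lambda$ be any linear functional vanishing on $\mathcal V$. Then $Q(\xi)=\Lambda(\xi^{\otimes b})$ is a homogeneous polynomial of degree $b$ in $\xi\in\mathbb C^2$. For each $p$,
$$Q\bigl(G_p(|0\rangle+z|1\rangle)\bigr)=\sum_x z^{|x|}\,\Lambda\bigl(G_p^{\otimes b}|x\rangle\bigr)$$
is divisible by $z^{w+1}$. So $Q$ has six distinct projective zeros, each of multiplicity at least $w+1$. Since $6(w+1)>b$, we get $Q=0$. Every such $\Lambda$ therefore vanishes on $\varphi^{\otimes b}$, which proves the claim. We can thus write
$$\varphi^{\otimes b}=\sum_{p=1}^6G_p^{\otimes b}u_p,$$
with each $u_p$ supported on strings of weight at most $w$.

Next, choose $J/6$ subsets of size $m$ of the $b$ qubits, independently and uniformly. A fixed $w$-set lies in one such subset with probability $\binom mw/\binom bw$. It is therefore missed by all of them with probability at most $e^{-b}$. There are at most $2^b$ sets of size $w$, and $2^be^{-b}<1$. Hence some choice covers all $w$-sets, and with them all smaller sets.

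Fix such a family. Assign each string of weight at most $w$ to the first set $F$ that contains its support. The portion of $u_p$ assigned to $F$ has the form $v_F\otimes|\mathbf 0\rangle$, and these portions sum to $u_p$. ∎

We use Lemma 4 only for constant $b$. The family can then be found by exhaustive search, and the $u_p$ by solving a linear system, in constant time.

**Discussion.** Earlier SQL translations evaluate a circuit gate by gate [1] or as a tensor contraction [13], and Geerts et al. [14] study circuits as functional aggregate queries. The closest algorithms to ours are the rank-width methods [4, 15, 16], which compress the interaction across the cuts of a decomposition. The link between sign-twisted convolutions and matrix products is classical, and we claim no priority for it. Splitting an exponential sum into three parts and multiplying matrices is Williams's technique [17], which costs $2^{\tau N/3}$ for $N$ binary variables. In his construction a part indexes one side of a matrix. In ours a part is a whole matrix, which halves the exponent. Dorn [18] used matrix products on branch decompositions.

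Spanning symmetric tensors by stabilizer states appears in [2, 3, 10], and decompositions that leave a non-stabilizer remainder appear in [19]. Guessing zero coordinates of a low-weight word is Prange's idea [20]. Our contribution is to combine these steps through Lemma 3. Assigning each string to a single set makes the decomposition exact but leaves unstructured vectors $v_F$. The join handles those at the same cost as product vectors.

Theorem 1(b) bounds running time and gives no bound on stabilizer rank. Its exponent is also below the stabilizer-rank exponent $3/8$ that Bevins [21] proved for a different magic state, the face-center state.

## 3 System Overview

Qerberus is specified in three layers, which correspond to the last three layers of Qymera. Their analysis proves Theorem 1.

### 3.1 Translation Layer

This layer builds the tensor in (1) and chooses a plan. The default plan has one large join.

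**Proposition 5 (Balanced plan).** *Let $K$ be a stabilizer tensor with $N$ input qubits and $q\le N/2$ output qubits. Suppose the inputs are partitioned into blocks of at most $m=O(1)$ qubits, each carrying an arbitrary table. Then the contraction can be computed in $O^*(2^{\tau(N+q)/6})$ operations, using state tables on fewer than $(N+q)/3+m$ qubits.*

*Proof.* Put $\kappa=(N+q)/3$, so that $q\le\kappa$. Add whole blocks to $A$ until $|A|\ge\kappa$ or no blocks remain. Fill $B$ in the same way. Let $C$ contain the remaining blocks and the outputs. Then $|A|,|B|<\kappa+m$. If both parts reached $\kappa$, then $|C|\le\kappa$. Otherwise $|C|=q\le\kappa$.

Form the tables on $A$ and $B$ as cross joins of their block tables, and apply Lemma 3. Contract the result with the blocks in $C$ one at a time, at cost $O^*(2^\kappa)$. ∎

For structured circuits, the same join can be applied along a tree.

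**Proposition 6 (Tree plan).** *Let the qubits of a stabilizer tensor $K$ be the leaves of a given tree whose internal nodes have degree three. Suppose that $K$, viewed as a matrix across any tree edge, has rank at most $2^k$, where $k\ge1$. Then its contraction with one-qubit tables costs $O^*(2^{\tau k/2})$.*

*Proof.* We maintain a table on at most $k$ qubits at each leaf. While there are more than two leaves, choose leaves $A,B$ with a common neighbor, and let $R$ contain all other qubits. Apply Lemma 2 to $(A,B,R)$, and let $C$ be a new register holding $c=(j_0,j_1,j_3)$. The normal form gives
$$K(x,y,r)=\sum_cM(x,y,c)\,K'(c,r),\qquad K'(c,r)=\langle r|U_R|c,\mathbf 0\rangle .$$
Both $M$ and $K'$ are stabilizer tensors. Both have rank $2^{|C|}$ as matrices with column index $c$. So $K$ has rank $2^{|C|}$ across $AB|R$, and $|C|\le k$.

Use Lemma 3 on $M$ to replace the two leaves by one table on $C$, and replace $K$ by $K'$. The tensor $K$ arises from $K'$ by an injective linear map on $C$, so the ranks across the remaining edges are unchanged. When two leaves remain, apply Lemma 3 with an empty third part. ∎

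For a graph state, the rank across a cut is $2^\rho$, where $\rho$ is the cut-rank of the graph over $\mathbb F_2$ [22]. A closed graph-like ZX-diagram is a graph state contracted with one-qubit tables. Proposition 6 therefore applies to the inputs of [4] and gives the last row of Table 1.

### 3.2 Simulation Layer

This layer evaluates amplitudes.

*Proof of Theorem 1(a).* Fix the prescribed output bits in (1), and apply Proposition 5 with $N=t$ and $m=1$. ∎

*Proof of Theorem 1(b).* Put $\alpha=\tau/6$ and $\beta=1-2^{-\alpha}$. Since $\alpha\ge1/3$, we have $1/5<\beta<1$. For a constant $w$ chosen below, let $b=6w$ and $m=\lceil w/\beta\rceil$. Then $w\le m\le b$.

Suppose there are $d$ distinct angles. Group the factors of (1) into $\ell\le t/b$ blocks of $b$ equal factors, leaving fewer than $bd=O(1)$ single factors. Expand every block by Lemma 4. The amplitude becomes a sum of at most $J^\ell$ contractions.

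In each contraction, absorb the transposes of the gates $G_p$ into $K$. Then fix to zero the qubits of each block that lie outside its set $F$. This takes polynomial time. It leaves a stabilizer tensor on $m\ell+O(1)$ qubits, to be contracted with tables on at most $m$ qubits each. By Proposition 5, this costs $O^*(2^{\alpha m\ell})$. The total cost is therefore
$$O^*\bigl((J\,2^{\alpha m})^{t/b}\bigr).$$

The estimate $\log\binom ac=a\,h(c/a)+O(\log a)$ gives, as $w\to\infty$,
$$\frac{\log J+\alpha m}{b}\longrightarrow h(1/6)+\frac{\alpha-h(\beta)}{6\beta}.$$
Since $\log(1-\beta)=-\alpha$, we have $h(\beta)=-\beta\log\beta+(1-\beta)\alpha$. Hence
$$\alpha-h(\beta)=\beta\log(\beta2^\alpha)=\beta\log(2^\alpha-1),$$
and the limit equals $\gamma(\tau)$. Choose $w$ large enough to come within $\varepsilon$ of it. ∎

Numerically, $h(1/6)=0.650022\ldots$ and $\log(2^{3/8}-1)=-1.75224\ldots$, so $\gamma(9/4)=0.35798\ldots$. By continuity, $\gamma(\tau)+\varepsilon<0.358$ for some admissible $\tau$ and some $\varepsilon>0$. For large $w$ this choice has $m/b<0.729$. Processing the terms one at a time then needs tables of only $O(2^{0.243t})$ rows.

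For Clifford+T circuits, the bound also holds for bit operations. The matrix multiplication algorithm can be taken to be the recursive application of one fixed identity over $\mathbb Q$ [6]. The linear system in Lemma 4 can be solved over $\mathbb Q(e^{i\pi/4})$. Every intermediate value is then a sum of at most exponentially many products, each of polynomially many constants from a fixed finite subset of this field. Such values have polynomial bit length.

### 3.3 Output Layer

This layer returns measurement probabilities and samples.

*Proof of Theorem 1(c).* Fix the measured bits in (1). Apply Lemma 2 with the $t$ ancillas as $A$, the unmeasured qubits as $B$, and $C$ empty. Only the field $j_2$ can be nonempty. Call its width $q$, and put $W=U_A^{\mathsf T}$ and $|\Phi\rangle=\bigotimes_j\varphi_j$. Since $U_B$ is unitary, the required probability is
$$|\lambda|^2\sum_{j\in\{0,1\}^q}\bigl|\langle j,0^{t-q}|W|\Phi\rangle\bigr|^2.\tag{3}$$
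Let $q^*=t(6-\tau)/(6+\tau)$. This is at most $t/2$ because $\tau\ge2$.

If $q\le q^*$, apply Proposition 5 to the stabilizer tensor $(x,j)\mapsto\langle j,0^{t-q}|W|x\rangle$. It returns all $2^q$ amplitudes in (3) at cost $O^*(2^{\tau(t+q^*)/6})$. One aggregation sums their squared moduli.

If $q>q^*$, expand the projector onto $0^{t-q}$ in Pauli operators, as in the Compute algorithm of [7]. Then (3) equals
$$|\lambda|^2\,2^{-(t-q)}\sum_{z\in\{0,1\}^{t-q}}\langle\Phi|W^\dagger(I\otimes Z^z)W|\Phi\rangle .$$
Each operator $W^\dagger(I\otimes Z^z)W$ is a signed Pauli string computable in polynomial time. Its value on the product vector $\Phi$ is a signed product of $t$ one-qubit values. This case costs $O^*(2^{t-q^*})$.

Finally, $\tau(t+q^*)/6=t-q^*=2\tau t/(6+\tau)$. ∎

*Proof of Theorem 1(d).* Bravyi, Gosset and Liu [23] draw an exact sample from a circuit of $g$ one- and two-qubit gates using $O(g)$ output amplitudes of its prefixes. Each prefix has at most $t$ phase gates, with angles from the same set. Apply (a) or (b) to each of these amplitudes. ∎

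## 4 Application Scenarios

The figures below follow from the bounds above. Qerberus has not been implemented.

**Testing dense circuits.** Consider a 60-qubit circuit that starts with a Hadamard layer and contains 60 phase gates among its Clifford gates. Qymera's table reaches $2^{60}$ rows. For one amplitude, the balanced plan runs polynomially many gate queries on tables of at most $2^{20}$ rows, and one ordinary join of at most $2^{30}$ pairs. Signed 64-bit keys suffice for $t\le186$, whatever the number of qubits.

**Parameterized circuit families.** The tensor $K$ in (1) does not depend on the angles. For a fixed amplitude or marginal, the queries of parts (a) and (c) are therefore generated once. A parameter sweep changes only the $t$ two-row tables $\varphi_j$.

**Choosing a simulation method.** Qymera remains preferable when the state stays sparse, when $t$ is much larger than $n$, or when all $2^n$ amplitudes are wanted. Interleaving the two plans achieves the smaller cost up to a factor of two. Stabilizer decompositions [2, 3] need only polynomial space, whereas our tables are exponential in $t$. The bounds with $\tau<3$ are asymptotic, and both fast matrix multiplication and Lemma 4 carry large constants. The table size $2^{\lceil t/3\rceil}$, the marginal bound $2^{2t/3}$ and the rank-width bound $2^{3k/2}$ require only ordinary SQL operators.
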